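\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sg}{\Sigma}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfX}{\mathbf{X}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\appsec}[1]{\refstepcounter{section}\section*{Appendix \thesection: #1}}

\title{Exact Minimax Posterior Rates for Sparse Covariances\\ under the Beta-Mixture Shrinkage Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $p\times p$ covariance matrix with $s_0$ nonzero entries above the diagonal, the beta-mixture shrinkage prior is known to give the posterior rate $(p+s_0)\log p/n$ in squared Frobenius norm, provided that this rate tends to zero and $p$ is a power of $n$. We show that, for matrices with bounded spectrum, the minimax rate for every $n$, $p$ and $s_0$ is
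\[
\frac pn+\min\Big\{\frac{s_0\log(ep^2/s_0)}{n},\ s_0,\ p\Big\}.
\]
With a hyperprior on the global scale, the beta-mixture posterior attains this rate in the whole range without knowledge of $s_0$. With the original fixed scale it does so whenever $s_0\le p^{2-\delta}$. These results use a prior that restricts the eigenvalues to a fixed interval. We prove that the restriction can be dropped when the rate tends to zero, and that it cannot be dropped in general: the unrestricted posterior can have an error that is exponential in the minimax rate.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be a random sample from $N_p(0,\sg)$. When $p$ is large, one often assumes that few pairs of variables are correlated, so that $\sg$ has at most $s_0$ nonzero entries above the diagonal. This paper asks how fast a posterior can concentrate around such a matrix in the Frobenius norm, with no relation imposed among $n$, $p$ and $s_0$.

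In the frequentist literature, \citet{LF09} obtained the rate $(p+s_0)\log p/n$ for penalized likelihood estimators, and \citet{CZ12} found minimax rates when each column is sparse. For a bound on the total number of nonzero entries and a known diagonal, \citet{RT12} gave a lower bound of order $s_0\log(ep^2/s_0)/n$ under the condition $s_0\log p=O(n)$. They also gave an oracle inequality for soft thresholding, with rate $s_0\log p/n$.

On the Bayesian side, \citet{LJL21} introduced the beta-mixture shrinkage prior. They proved the posterior rate $(p+s_0)\log p/n$ when $p\asymp n^\beta$ with $0<\beta<1$ and $(p+s_0)\log p=o(n)$. Their lower bound matches this rate when $3p<s_0\lesssim p^{3/2-\delta}$. The screened version of \citet{LJLL22} has the same rate, again under $(p+s_0)\log p=o(n)$. To the best of our knowledge, these are the strongest results available for a posterior over this class. Both papers restrict the eigenvalues in the theory and suggest dropping the restriction in practice. Rates of the same form are known for sparse precision matrices \citep{BG15,SBDB24}. The case $p>n$ has been treated for factor and spiked models \citep{PBPD14,GZ15}, for tempered posteriors of precision matrices \citep{Mai24}, and for thresholded inverse-Wishart draws \citep{LL23}.

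Our contributions are as follows. First, we prove a nonasymptotic oracle inequality for the beta-mixture posterior (Theorem \ref{thm:upper}). It removes the logarithm from the term $p/n$ and needs no growth condition. With a hyperprior on the global scale, it also replaces $s_0\log p$ by $s_0\log(ep^2/s_0)$. Second, we give a matching lower bound for every $n$, $p$ and $s_0$ (Theorem \ref{thm:lower}). Third, we show that the restriction on the eigenvalues is unnecessary under the assumptions of \citet{LJL21} (Theorem \ref{thm:free}), but that optimality over the whole range is false without it (Theorem \ref{thm:counter}).

Section \ref{sec:prior} defines the prior, and Section \ref{sec:main} gives the upper and lower bounds. Section \ref{sec:free} treats the unrestricted prior, and Section \ref{sec:disc} lists what remains open. All proofs are in the appendices.

\section{Beta-Mixture Shrinkage Prior}\label{sec:prior}

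\subsection{Notation}
Throughout, $n\ge1$, $p\ge2$ and $N=p(p-1)/2$. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\cC_p$ for the set of $p\times p$ positive definite matrices. A \emph{pair} is an index $jk$ with $j<k$, and $S(\sg)$ is the set of pairs with $\sigma_{jk}\ne0$. For $\tau,\tau_0>1$, let
\begin{align*}
\cU(\tau)&=\{\sg\in\cC_p:\tau^{-1}\le\lambda_{\min}(\sg)\le\lambda_{\max}(\sg)\le\tau\},\qquad \cU(\infty)=\cC_p,\\
\cU(s_0,\tau_0)&=\{\sg\in\cU(\tau_0):|S(\sg)|\le s_0\}.
\end{align*}
Finally, $h(x)=x\log(eN/x)$ for $0<x\le N$, and $h(0)=0$.

\subsection{Prior for sparse covariances}
The data $\bfX=(X_1,\ldots,X_n)$ are independent $N_p(0,\sg)$ vectors. Following \citet{LJL21}, given a global scale $\tau_1$ we take, independently over pairs and diagonal entries,
\[
\sigma_{jk}\mid\rho_{jk}\sim N\Big(0,\frac{\rho_{jk}}{1-\rho_{jk}}\tau_1^2\Big),\qquad
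\rho_{jk}\sim Beta(1/2,1/2),\qquad \sigma_{jj}\sim Gamma(1,\lambda/2),
\]
where $\lambda/2$ is a rate parameter. Each off-diagonal entry thus has the horseshoe distribution of \citet{CPS10}. Put $\alpha=\sqrt n\,\tau_1$. We consider two choices of the global scale.
\begin{enumerate}
\item[\bf (G1)] $\alpha$ is fixed and $p^{-a_0}\le\alpha\le p^{-3/2}$ for a constant $a_0$.
\item[\bf (G2)] $\alpha$ is random, and $\sqrt\alpha$ has density proportional to $e^{-Nx}$ on $(0,1)$.
\end{enumerate}
Let $\pi^u$ be the resulting marginal law of the symmetric matrix $\sg$. For $1<\tau\le\infty$, the prior is
\begin{equation}\label{prior}
\pi(\cdot)=\pi^u\big(\,\cdot\mid\sg\in\cU(\tau)\big).
\end{equation}

\subsection{Comparison to the original specification}
\citet{LJL21} assume $\tau_1^2\asymp1/(np^4)$, that is, $\alpha\asymp p^{-2}$. For large $p$ this is a case of (G1). Choice (G2) is in the spirit of the complexity priors of \citet{CV12}. Since \eqref{prior} conditions only once, no intractable constant enters the full conditional of $\alpha$. The two choices will be treated together through the function
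\[
H(x)=x\log(eN)\ \text{ under (G1)},\qquad H(x)=h(x)\ \text{ under (G2)}.
\]

\section{Posterior convergence rate}\label{sec:main}

Let $\sg_0$ be the true covariance matrix, and let $\bbP_0$ and $\bbE_0$ refer to sampling under $\sg_0$. We use the following conditions.
\begin{enumerate}
\item[\bf (A1)] $\sg_0\in\cU(s_0,\tau_0)$ for an integer $0\le s_0\le N$ and a constant $\tau_0>1$.
\item[\bf (A2)] $\lambda>0$ is a constant, and (G1) or (G2) holds.
\item[\bf (A3)] $\tau$ is a constant with $\tau_0\le\tau<\infty$.
\end{enumerate}
None of them relates $p$ or $s_0$ to $n$. Positive constants such as $c$, $C$ and $M$ depend only on $\tau_0$, $\lambda$ and $a_0$, and also on $\tau$ where (A3) is assumed. The values of $c$ and $C$ may change from line to line.

\begin{theorem}\label{thm:upper}
Assume (A1)--(A3). Let $\sg^*\in\cU(\tau)$ be arbitrary, and put
\[
R=p+H(|S(\sg^*)|)+n\|\sg^*-\sg_0\|_F^2 .
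\]
Then, for all $n$, $p$ and $T\ge MR$,
\begin{equation}\label{tail}
\bbE_0\,\pi\big(n\|\sg-\sg_0\|_F^2>T\mid\bfX\big)\le Ce^{-cT}.
\end{equation}
In particular,
\begin{equation}\label{risk}
\sup_{\sg_0\in\cU(s_0,\tau_0)}\bbE_0\int\|\sg-\sg_0\|_F^2\,\pi(d\sg\mid\bfX)
\le C\Big[\frac pn+\min\Big\{\frac{H(s_0)}n,\,s_0,\,p\Big\}\Big].
\end{equation}
\end{theorem}

Since $s_0=N$ is allowed, \eqref{tail} also covers matrices that are only approximately sparse. By Jensen's inequality, the posterior mean satisfies the bound in \eqref{risk} as well. The result is informative when $p\gg n$. For example, if $s_0\asymp p$, the normalized loss $p^{-1}\|\sg-\sg_0\|_F^2$ is of order at most $\log p/n$.

The next theorem shows that \eqref{risk} with $H=h$ cannot be improved by any method.

\begin{theorem}\label{thm:lower}
For every $\tau_0>1$ and all $n\ge1$, $p\ge2$ and $0\le s_0\le N$,
\[
\inf_{\hat\sg}\sup_{\sg_0\in\cU(s_0,\tau_0)}\bbE_0\|\hat\sg-\sg_0\|_F^2\ge c\,\epsilon_*^2,
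\qquad \epsilon_*^2:=\frac pn+\min\Big\{\frac{h(s_0)}n,\,s_0,\,p\Big\}.
\]
\end{theorem}

Hence $\epsilon_*^2$ is the minimax rate, and under (G2) the posterior attains it for all $n$, $p$ and $s_0$. Under (G1) it does so whenever $s_0\le p^{2-\delta}$ for a fixed $\delta>0$. Even under the assumptions of \citet{LJL21}, this improves their rate by an unbounded factor when $s_0=o(p)$, and by the factor $\log p$ when $s_0\lesssim p/\log p$.

Theorem \ref{thm:lower} is proved by a packing argument, as in \citet{RT12}. Both that paper and \citet{LJL21} control the eigenvalues of the test matrices by diagonal dominance, which limits the range of $s_0$. We use instead the graph signings of \citet{MSS15}.

For dense matrices, a scale satisfying (G1) does lose a logarithm. In the following setting the minimax rate over $\cU(\tau_0)$ is $p^2/n$.

\begin{proposition}\label{prop:fixed}
Assume (A2) with (G1), and (A3). If $p$ exceeds a constant and $n\ge p\log p$, there is $\sg_0\in\cU(\tau_0)$ such that
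\[
\bbE_0\,\pi\big(\|\sg-\sg_0\|_F^2\le c\,p^2\log p/n\mid\bfX\big)\le Ce^{-cp^2}.
\]
\end{proposition}

\section{The prior without spectral truncation}\label{sec:free}

We now drop (A3). In this section no constant depends on $\tau$, and $\tau=\infty$ is allowed.

\begin{theorem}\label{thm:free}
Assume (A1), (A2) and $\tau_0\le\tau\le\infty$. There is a constant $c_0\in(0,1)$ such that, if $p+s_0\le c_0n$, then for all $T\ge M\{p+H(s_0)\}$,
\[
\bbE_0\,\pi\big\{n\log(1+\|\sg-\sg_0\|_F^2)>T\mid\bfX\big\}\le Ce^{-cT}.
\]
\end{theorem}

Write $\epsilon^2=\{p+H(s_0)\}/n$. When $p+s_0\le c_0n$, this is the order of the bound \eqref{risk}, and the theorem bounds the squared error by $\exp(M\epsilon^2)-1$. If $\epsilon^2\to0$, as under the assumptions of \citet{LJL21}, the prior with $\tau=\infty$ therefore has the same rate as the truncated one. For large $\epsilon^2$, the exponential cannot be avoided.

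\begin{theorem}\label{thm:counter}
Assume (A2) and let $\tau_0>1$. There are constants $\mu_0,c_1>0$ with the following property. If $0\le s_0\le N$,
\[
p+s_0\le n,\qquad \mu_0\le\mu\le\exp\{c_1H(s_0)/n\},\qquad 2\mu\le\tau\le\infty,
\]
then there is $\sg_0\in\cU(s_0,\tau_0)$ such that
\[
\bbE_0\,\pi\big(\|\sg-\sg_0\|_F\le\mu/4\mid\bfX\big)\le Ce^{-cn}.
\]
\end{theorem}

For example, let $p\asymp n^\beta$ with $1/2<\beta<1$, and let $s_0=\lfloor n/2\rfloor$. The minimax rate is of order $\log n$, and every constant $\tau\ge\tau_0$ attains it. With $\tau=\infty$, the squared error is at least $n^{c}$ for some true matrix. Similarly, for any sequence $\tau=\tau_n\to\infty$, choose $\mu\to\infty$ slowly and $s_0$ with $H(s_0)/n\asymp\log\mu$. The squared error then exceeds the minimax rate by a factor of order at least $\mu^2/\log\mu$. So $\tau$ must stay bounded if the posterior is to be optimal in all regimes.

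The example is built from the centred adjacency matrix of a random graph, which is dense and has small spectral norm. Undoing the centring adds one eigenvalue of order $\mu$ and makes the matrix much sparser. The prior rewards the sparsity, while the likelihood charges only about $\log\mu$ per observation for the large eigenvalue. The effect of the positive definiteness constraint itself on priors of this product form is studied by \citet{CR26}.

\section{Discussion}\label{sec:disc}

We have identified the minimax rate over $\cU(s_0,\tau_0)$ in all regimes and shown that the truncated beta-mixture posterior attains it adaptively in $s_0$. We have also shown that the corresponding statement for the untruncated prior is false.

Two questions remain open. We have no upper bound for the untruncated prior when $p+s_0>c_0n$. We also do not know whether some other prior, chosen without an upper bound on $\tau_0$, attains $\epsilon_*^2$ in all regimes. The constants have not been optimized.

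\appendix

\appsec{Proof of Theorems \ref{thm:upper} and \ref{thm:free}}

The proof follows the local entropy and prior ratio scheme of \citet[Theorem 2.4]{GGV00}. Their Hellinger tests are replaced by tests designed for a matrix norm, an idea also used by \citet{PBPD14} and \citet{GZ15}. The logarithmic factors are avoided because the upper and lower bounds on prior mass share a factor $W$, which cancels.

We treat two cases together.
\begin{itemize}
\item \emph{Case I} (Theorem \ref{thm:upper}): $\psi(r)=r^2$. Enlarging $\tau_0$, we assume $\tau_0=\tau$.
\item \emph{Case II} (Theorem \ref{thm:free}): $\psi(r)=\log(1+r^2)$, $\tau_0\le\tau\le\infty$ and $\sg^*=\sg_0$.
\end{itemize}
Let $L(\sg)$ be the likelihood ratio of $\sg$ against $\sg_0$, and let $Z=\int_{\cU(\tau)}L\,d\pi^u$. Then $0<Z<\infty$ almost surely, since $\bbE_0Z\le1$. By Fubini's theorem, for every Borel set $F\subset\cU(\tau)$, test $\phi$ and $z>0$,
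\begin{equation}\label{basic}
\bbE_0\,\pi(F\mid\bfX)\le\bbE_0\phi+\bbP_0(Z<z)+z^{-1}\int_F\bbE_\sg(1-\phi)\,\pi^u(d\sg).
\end{equation}
The function $H$ is continuous and increasing on $[0,N]$. It satisfies $H(x)\ge x$, and $H(s)\ge h(s)$ for integers $s$. Moreover,
\begin{equation}\label{Hprop}
\gamma H(x)\le H(\gamma x)\le\gamma\log(e/\gamma)H(x),\qquad 0<\gamma\le1.
\end{equation}
For a symmetric matrix $\sg^*$, put
\[
S=S(\sg^*),\qquad s=|S|,\qquad m=p+s,\qquad
W(\sg^*)=n^{-p/2}\prod_{jk\in S}\{1+n(\sigma^*_{jk})^2\}^{-1}.
\]
The lemmas below are proved in Appendix B.

\subsection*{A1. Tests}

\begin{lemma}\label{lem:test}
There is a constant $c_2>0$ such that, for every $\sg_1\in\cU(\tau)$ with $r=\|\sg_1-\sg_0\|_F>0$, some test $\phi$ satisfies
\[
\bbE_0\phi\le2e^{-c_2n\psi(r)},\qquad
\sup_{\sg\in\cU(\tau):\,\|\sg-\sg_1\|_F\le r/2}\bbE_\sg(1-\phi)\le2e^{-c_2n\psi(r)}.
\]
\end{lemma}

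\subsection*{A2. Upper bounds for the prior mass}

For a set $S$ of pairs, let $Q_S(\sg)=\sum_{jk\notin S}\min(n\sigma_{jk}^2,1)$.

\begin{lemma}\label{lem:Q}
For every $S$ and $0<q\le N$, we have $\pi^u(Q_S>q)\le\exp\{Cp-H(q)/8\}$.
\end{lemma}

\begin{lemma}\label{lem:up}
Let $\sg^*$ be symmetric, let $V\ge m$, and let $F$ be an event determined by $(\sigma_{jk})_{jk\notin S}$. Then
\[
\pi^u\big(\{n\|\sg-\sg^*\|_F^2\le V\}\cap F\big)\le W(\sg^*)\,(CV/m)^m\,\pi^u(F).
\]
The same bound holds with $\|\sg-\sg^*\|_F^2$ replaced by $\sum_j(\sigma_{jj}-\sigma_{jj}^*)^2+\sum_{jk\in S}(\sigma_{jk}-\sigma_{jk}^*)^2$.
\end{lemma}

\subsection*{A3. Lower bounds for the marginal likelihood}

\begin{lemma}\label{lem:low}
Let $\sg^*$ be symmetric with diagonal entries in $[\tau_0^{-1},\tau_0]$. Put $\eta=\sqrt{m/(np)}$, $\kappa=\min\{1-\tau_0^{-1},(2\tau_0)^{-1}\}$ and
\[
B(\sg^*)=\{\sg:\|\sg-\sg^*\|\le\kappa\eta,\ n\|\sg-\sg^*\|_F^2\le2m\}.
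\]
Then $\pi^u\{B(\sg^*)\}\ge W(\sg^*)\exp[-C\{p+H(s)\}]$.
\end{lemma}

Let $K(\sg,\sg')$ be the Kullback--Leibler divergence of $N_p(0,\sg)$ from $N_p(0,\sg')$.

\begin{lemma}\label{lem:Z}
Let $\sg_0\in\cU(\tau_0)$, and let $B\subset\cU(\tau)$ have positive prior mass. Suppose that every $\sg\in B$ satisfies
\[
\lambda_{\min}(\sg)\ge(2\tau_0)^{-1},\qquad nK(\sg_0,\sg)\le x,\qquad n\|\sg^{-1}-\sg_0^{-1}\|_F^2\le x.
\]
Then $\bbP_0\{Z<e^{-2x}\pi^u(B)\}\le2e^{-cx}$.
\end{lemma}

\begin{lemma}\label{lem:ZW}
Let $\sg_0,\sg^*\in\cU(\tau_0)$, $\tau\ge\tau_0$ and $m<np$, and let $R$ be as in Theorem \ref{thm:upper}. Then $\bbP_0\{Z<W(\sg^*)e^{-3x}\}\le2e^{-cx}$ for all $x\ge CR$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:free}]
In Case I, if $m\ge np$, then $n\|\sg-\sg_0\|_F^2\le\tau^2np\le\tau^2R$ on $\cU(\tau)$, and \eqref{tail} is trivial. In Case II, $m\le c_0n<np$. So we may assume $m<np$. Note that $m\le R$.

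Set $\delta=\min(c_2/8,1/200)$, $\delta'=\delta/64$ and $c_0=\delta'/2$. Fix $r>0$ with $T:=n\psi(r)\ge MR$, and let
\[
D_r=\{\sg\in\cU(\tau):r<\|\sg-\sg_0\|_F\le2r\}.
\]
We show that, for $M$ large enough,
\begin{equation}\label{shell}
\bbE_0\,\pi(D_r\mid\bfX)\le Ce^{-cT}.
\end{equation}
Define $q$ by $H(q)=\delta T$ if $\delta T<H(N)$, and let $q=N$ otherwise. In both cases $q\le H(q)\le\delta T$. Since $Q_S\le N$, Lemma \ref{lem:Q} gives $\pi^u(Q_S>q)\le e^{Cp-\delta T/8}$ in both cases.

\emph{Step 1: a test.} Let $\mathcal N$ be a maximal $r/2$-separated subset of $D_r\cap\{Q_S\le q\}$ in the Frobenius norm. For $\sg\in\mathcal N$, let $J=\{jk\notin S:n\sigma_{jk}^2>1\}$, so that $|J|\le q$. Obtain $\sg^J$ from $\sg$ by setting the off-diagonal entries outside $S\cup J$ to zero. Then
\[
\|\sg-\sg^J\|_F^2\le2q/n\le2\delta T/n\le(r/10)^2 .
\]
For a fixed $J$, the matrices $\sg^J$ are $0.3r$-separated, lie within $2.1r$ of $\sg_0$, and belong to a linear space of dimension at most $m+q$. Comparing volumes, there are at most $15^{m+q}$ of them. The number of possible sets $J$ is one if $q<1$, and at most $(eN/q)^q\le e^{H(q)}$ if $q\ge1$. Hence $\log|\mathcal N|\le4\delta T+3R$.

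Let $\phi$ be the maximum of the tests of Lemma \ref{lem:test} over $\sg_1\in\mathcal N$, with $\phi=0$ if $\mathcal N$ is empty. Each $\sg_1$ is at distance more than $r$ from $\sg_0$, so
\[
\bbE_0\phi\le2e^{3R-c_2T/2},\qquad
\bbE_\sg(1-\phi)\le2e^{-c_2T}\quad\text{for }\sg\in D_r\cap\{Q_S\le q\}.
\]

\emph{Step 2: prior mass.} Since $n\|\sg^*-\sg_0\|_F^2\le R\le nr^2$, we have $\|\sg-\sg^*\|_F\le3r$ on $D_r$. We apply Lemma \ref{lem:up} with $V=9nr^2$. In Case I, $nr^2=T$. In Case II, $r^2\le\psi(r)e^{\psi(r)}$ and $m\psi(r)=mT/n\le c_0T$. In either case,
\[
m\log(9Cnr^2/m)\le m\log(9CT/m)+c_0T\le\delta'T
\]
for large $M$, because $m/T\le1/M$. Therefore
\[
\pi^u(D_r)\le W(\sg^*)e^{\delta'T},\qquad
\pi^u(D_r\cap\{Q_S>q\})\le W(\sg^*)e^{\delta'T+Cp-\delta T/8}.
\]

\emph{Step 3: conclusion.} Use \eqref{basic} with $z=W(\sg^*)e^{-3\delta'T}$, and Lemma \ref{lem:ZW} with $x=\delta'T$. The factor $W(\sg^*)$ cancels, and
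\[
\bbE_0\,\pi(D_r\mid\bfX)\le2e^{3R-c_2T/2}+2e^{-c\delta'T}+e^{\delta T/16}\big(2e^{-c_2T}+e^{Cp-\delta T/8}\big).
\]
This proves \eqref{shell} for large $M$.

Now let $T_i=n\psi(2^ir)$ for $i\ge0$. Since $nr^2\ge T\ge1$, in both cases
\[
T_{i+1}-T_i\ge\tfrac n2\min(4^ir^2,1)\ge\tfrac12 .
\]
Summing \eqref{shell} over the sets $D_{2^ir}$ proves \eqref{tail} and Theorem \ref{thm:free}.

Integrating \eqref{tail} over $T$ bounds the posterior risk at $\sg_0$ by $CR/n$. To obtain \eqref{risk}, take either $\sg^*=\sg_0$ or $\sg^*=\diag(\sg_0)\in\cU(\tau)$. For the second choice, $\|\sg^*-\sg_0\|_F^2\le\tau^2\min(2s_0,p)$.
\end{proof}

\appsec{Proof of auxiliary results}

We use four published facts.
\begin{enumerate}
\item[(F1)] Given $\alpha$, the density $g_\alpha$ of $\theta=\sqrt n\,\sigma_{jk}$ satisfies
\[
\frac{k_0}{2\alpha}\log\Big(1+\frac{4\alpha^2}{x^2}\Big)\le g_\alpha(x)\le\frac{k_0}{\alpha}\log\Big(1+\frac{2\alpha^2}{x^2}\Big),
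\]
where $k_0=(2\pi^3)^{-1/2}\in(1/8,1/6)$ \citep[Theorem 1]{CPS10}.
\item[(F2)] If $\|\sg\|\le t$, $A$ is symmetric and $y>0$, then \citep[Theorem 6.2.1]{Ver18}
\[
\bbP_\sg\Big(\Big|\sum_{i=1}^n\{X_i^TAX_i-\tr(A\sg)\}\Big|\ge y\Big)
\le2\exp\Big\{-c\min\Big(\frac{y^2}{nt^2\|A\|_F^2},\frac y{t\|A\|}\Big)\Big\}.
\]
\item[(F3)] There is an absolute constant $C_*\ge1$ such that the following holds. A symmetric $k\times k$ matrix whose entries on and above the diagonal are independent, centred and bounded by $b$ has spectral norm at most $C_*b\sqrt k$ with probability at least $2/3$ \citep[Corollary 4.4.8]{Ver18}.
\item[(F4)] If $Y$ is a nonzero polynomial of degree at most two in a standard Gaussian vector, then $\bbP\{|Y|\le t(\bbE Y^2)^{1/2}\}\le C\sqrt t$ for all $t>0$, with $C$ absolute \citep[Theorem 8]{CW01}.
\end{enumerate}
By (F1) and $y/(1+y)\le\log(1+y)\le y$,
\begin{equation}\label{hs}
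\frac{\alpha}{4(x^2+4\alpha^2)}\le g_\alpha(x)\le\frac\alpha{3x^2}.
\end{equation}
It follows that
\begin{equation}\label{hs2}
\bbE\{\min(\theta^2,1)\mid\alpha\}\le2\alpha,\qquad \bbP(|\theta|\le b\mid\alpha)\ge e^{-3\alpha/b}\quad(b>0).
\end{equation}
Indeed, the probability is at least $1-2\alpha/(3b)$ if $b\ge\alpha$, and at least $b/(10\alpha)$ if $b<\alpha$.

Also, if $\lambda_{\min}(\sg)\ge1/t$ and $\lambda_{\min}(\sg')\ge1/t$, then
\begin{equation}\label{KL}
\|\sg^{-1}-\sg'^{-1}\|_F\le t^2\|\sg-\sg'\|_F,\qquad K(\sg,\sg')\le\tfrac12t^2\|\sg-\sg'\|_F^2 .
\end{equation}
The first bound follows from $\sg^{-1}-\sg'^{-1}=\sg^{-1}(\sg'-\sg)\sg'^{-1}$. The second then follows from $K(\sg,\sg')+K(\sg',\sg)=\frac12\tr\{(\sg^{-1}-\sg'^{-1})(\sg'-\sg)\}$.

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $\Delta=\sg_1-\sg_0$ and $Y_i=X_i^T\Delta X_i-\tr(\Delta\sg_0)$. Then $\bbE_0Y_i=0$, and for $\|\sg-\sg_1\|_F\le r/2$,
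\[
\bbE_\sg Y_i=\tr\{\Delta(\sg-\sg_0)\}\ge r^2/2 .
\]
Let $r_0\ge2$ be a constant chosen below. In Case I, and in Case II with $r\le r_0$, the matrices $\sg_0$, $\sg_1$, $\sg$ and $\Delta$ have spectral norm at most a constant. By (F2), both errors of the test $I(\sum_iY_i>nr^2/4)$ are at most $2e^{-cnr^2}$. This suffices, since $r^2\ge\psi(r)$.

Consider Case II with $r>r_0$. Since $\bbE_0Y_i^2\le2\tau_0^2r^2$, we have $\bbP_0(|Y_i|>r^{3/2})\le2\tau_0^2/r$. Since $(\bbE_\sg Y_i^2)^{1/2}\ge r^2/2$, (F4) gives $\bbP_\sg(|Y_i|\le r^{3/2})\le Cr^{-1/4}$. Reject when $|Y_i|>r^{3/2}$ for at least $n/2$ indices $i$. Both errors are at most $2^n(Cr^{-1/4})^{n/2}$, which is at most $r^{-n/16}$ if $r_0$ is large. Finally, $\psi(r)\le4\log r$ for $r\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
For $u\ge0$ and $y\in[0,1]$ we have $e^{uy}\le1+e^uy$. By \eqref{hs2}, $\bbE(e^{uQ_S}\mid\alpha)\le\exp(2N\alpha e^u)$. Markov's inequality with $e^u=q/(2N\alpha)$ gives
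\begin{equation}\label{chern}
\pi^u(Q_S>q\mid\alpha)\le(2eN\alpha/q)^q .
\end{equation}
If $q\le2N\alpha$, this bound holds trivially.

Under (G1), $2N\alpha\le\sqrt p$. If $q\ge e^2p^{3/4}$, the base in \eqref{chern} is at most $(ep^{1/4})^{-1}\le(eN)^{-1/8}$. If $q<e^2p^{3/4}$, then $H(q)\le Cp$ and there is nothing to prove.

Under (G2), put $x=q/N$. Since $x^{1/4}\log(e/x)\le2$, the event $\sqrt\alpha>x^{3/4}/3$ has probability at most $\exp(-Nx^{3/4}/3)\le e^{-h(q)/6}$. On its complement, the base in \eqref{chern} is at most $2e\sqrt x/9\le\sqrt{x/e}$. Thus $\pi^u(Q_S>q)\le e^{-h(q)/6}+e^{-h(q)/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
It suffices to prove the second statement. Let $d^2$ be the sum appearing there, and put $\gamma=m/V\le1$. Then $I(nd^2\le V)\le e^m\exp(-\gamma nd^2)$. Given $\alpha$, the entries of $\sg$ are independent, so the expectation of the right side factorizes. Each diagonal entry has density at most $\lambda/2$ and contributes at most $C/(\gamma\sqrt n)$. A pair $jk\in S$, with $y=\sqrt n\,\sigma_{jk}^*$, contributes
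\[
\int e^{-\gamma(x-y)^2}g_\alpha(x)\,dx\le\frac{C}{\gamma(1+y^2)}\qquad(\alpha\le1).
\]
This is clear for $|y|\le1$. For $|y|>1$, the region $|x|\le|y|/2$ gives at most $e^{-\gamma y^2/4}\le4/(\gamma y^2)$. On the remaining region $g_\alpha(x)\le4/(3y^2)$ by \eqref{hs}, which gives at most $C/(\sqrt\gamma\,y^2)$.

Hence $\pi^u(nd^2\le V\mid\alpha)\le W(\sg^*)(C/\gamma)^m$ for every $\alpha\le1$. Given $\alpha$, the event $F$ is independent of $d^2$. Multiply by $\pi^u(F\mid\alpha)$ and integrate over $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Put $v=\sqrt m/p\in[p^{-1/2},1]$, $b_0=\kappa/(C_*+1)$ and $b=b_0v$. For fixed $\alpha\le1$, let $\nu$ be the law of $\sg$ under which the entries of $\sqrt n(\sg-\sg^*)$ on and above the diagonal are independent, and are
\begin{itemize}
\item uniform on $[-b_0,b_0]$ on the diagonal;
\item uniform on $[-b,b]$ for pairs in $S$;
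\item distributed as $g_\alpha$ conditioned on $[-b,b]$ for the other pairs.
\end{itemize}
Under $\nu$, we have $n\|\sg-\sg^*\|_F^2\le pb_0^2+p^2b^2\le2m$. By (F3), with probability at least $2/3$,
\[
\|\sg-\sg^*\|\le b_0/\sqrt n+C_*b\sqrt{p/n}\le\kappa\eta .
\]
So $\nu\{B(\sg^*)\}\ge2/3$.

We compare the prior with $\nu$ entry by entry. Under $\nu$ the diagonal entries lie in $(0,\tau_0+1]$, where their prior density is bounded below. By \eqref{hs}, $g_\alpha(x)\ge\alpha/\{48(1+y^2)\}$ whenever $|x-y|\le1$. Together with \eqref{hs2}, this gives
\begin{equation}\label{lowalpha}
\pi^u\{B(\sg^*)\mid\alpha\}\ge\tfrac23\,c^{\,p}\,W(\sg^*)\,(b\alpha/24)^s\,e^{-3N\alpha/b}.
\end{equation}
If $s\ge1$, then $v^{-2}\le4N/s$, so $s\log(24/b)\le CH(s)$.

It remains to find an event of prior probability at least $e^{-Cm}$ on which
\[
\alpha\le v^3\qquad\text{and}\qquad s\log(1/\alpha)\le CH(s).
\]
On such an event $N\alpha/b\le m/b_0$, and integrating \eqref{lowalpha} proves the lemma. Under (G1), both inequalities always hold. Under (G2), they hold on the event $v^2/2\le\sqrt\alpha\le v^2$. Since $m/4\le Nv^2\le m/2$, this event has probability at least $\frac12Nv^2e^{-Nv^2}\ge\frac14e^{-m}$.
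\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Let $\pi_B=\pi^u(\cdot\mid B)$ and $A=\int(\sg^{-1}-\sg_0^{-1})\,\pi_B(d\sg)$. Then $\|A\|\le2\tau_0$ and $n\|A\|_F^2\le x$. By Jensen's inequality,
\[
\log\frac{Z}{\pi^u(B)}\ge\int\log L\,d\pi_B\ge-x-\frac12\sum_{i=1}^n\{X_i^TAX_i-\tr(A\sg_0)\}.
\]
Apply (F2) with $y=2x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ZW}]
Here $\eta=\sqrt{m/(np)}<1$. The matrix $\tilde\sg=(1-\eta)\sg^*+\eta I_p$ satisfies $S(\tilde\sg)=S$, $W(\tilde\sg)\ge W(\sg^*)$ and $n\|\tilde\sg-\sg^*\|_F^2\le\tau_0^2m$. Its eigenvalues lie in $[\tau_0^{-1}+\kappa\eta,\ \tau_0-\kappa\eta]$. Hence $B(\tilde\sg)\subset\cU(\tau_0)$, and $n\|\sg-\sg_0\|_F^2\le CR$ on $B(\tilde\sg)$. By \eqref{KL}, Lemma \ref{lem:Z} applies to this set for every $x\ge CR$. By Lemma \ref{lem:low}, $\pi^u\{B(\tilde\sg)\}\ge W(\sg^*)e^{-x}$ for such $x$, after enlarging $C$.
\end{proof}

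\appsec{Proof of Theorem \ref{thm:lower}}

\paragraph{(i) The diagonal.}
Let $a=\min(\tau_0-1,1/2)$, and consider the matrices $I_p+an^{-1/2}\diag(\omega)$ with $\omega\in\{0,1\}^p$. They belong to $\cU(0,\tau_0)$. By \eqref{KL}, if two vectors $\omega$ differ in one coordinate, the divergence between the corresponding laws of $\bfX$ is at most $1/8$. Assouad's lemma \citep[Theorem 2.12]{Tsy09} gives the lower bound $cp/n$.

If $p<2^{20}$ or $s_0<\sqrt p$, then $h(s_0)\le Cp$ and the proof is complete. We now assume $p\ge2^{20}$ and $s_0\ge\sqrt p$.

\paragraph{(ii) The off-diagonal entries.}
If $s_0\le p/2$, take $d=1$ and $\ell=s_0$. Otherwise take $d=\max\{1,\lfloor s_0/(2^{11}p)\rfloor\}$ and $\ell=\lfloor p/(2d)\rfloor$. Put $w=d^2\ell$. In both cases,
\begin{equation}\label{dl}
\begin{gathered}
2d\ell\le p,\qquad \ell\ge2^{10},\qquad cs_0\le w\le s_0,\\
w/d\ge c\min(s_0,p),\qquad\log\ell\ge c\log(eN/s_0).
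\end{gathered}
\end{equation}
In the first case this follows from $\ell\ge\sqrt p$. In the second it follows from $\ell\ge p/(4d)$ and $s_0/(2^{12}p)\le d\le\min(2s_0/p,\ p/2^{12})$.

Choose $d$ left groups and $d$ right groups of $\ell$ coordinates each, all disjoint. Join every left group to every right group by a perfect matching. This gives $(\ell!)^{d^2}\ge(\ell/e)^w$ graphs, each bipartite and $d$-regular with $w$ edges.

Such a graph is determined by naming, for each left vertex and each right group, one of $\ell$ neighbours. It therefore shares at least $w/2$ edges with at most $2^w\ell^{w/2}$ of the graphs. Greedy selection yields a family $\mathcal G$ in which any two graphs share fewer than $w/2$ edges, and
\[
|\mathcal G|\ge\{\sqrt\ell/(2e)\}^w\ge\ell^{w/4}.
\]

By \citet[Theorem 5.3]{MSS15}, the edges of a $d$-regular graph with $d\ge2$ can be given signs so that every eigenvalue of the signed adjacency matrix is at most $2\sqrt{d-1}$. For a bipartite graph the spectrum is symmetric about zero. Hence each $G\in\mathcal G$ has a signed $p\times p$ adjacency matrix $A_G$ with $\|A_G\|\le2\sqrt d$. For $d=1$ this is obvious. Put
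\[
\sg_G=I_p+aA_G,\qquad a^2=\gamma\min\Big(\frac{\log\ell}n,\frac1d\Big),\qquad
\gamma=\min\Big\{\frac1{256},\frac{(1-\tau_0^{-1})^2}4\Big\}.
\]
Then $\sg_G\in\cU(s_0,\tau_0)$ and $\lambda_{\min}(\sg_G)\ge1/2$. For distinct $G,G'\in\mathcal G$, we have $\|\sg_G-\sg_{G'}\|_F^2\ge2wa^2$. By \eqref{KL},
\[
nK(\sg_G,I_p)\le4nwa^2\le\tfrac1{16}\log|\mathcal G|.
\]
By Fano's inequality, every rule for identifying $G$ has average error probability at least $1-1/16-\log2/\log|\mathcal G|\ge1/2$. The minimax risk is therefore at least $cwa^2$. By \eqref{dl}, $wa^2\ge c\min\{h(s_0)/n,s_0,p\}$. Together with (i), this proves the theorem. \qed

\appsec{Proof of Theorem \ref{thm:counter} and Proposition \ref{prop:fixed}}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We choose a small constant $\gamma\in(0,1/2)$, then a large $\mu_0\ge\max(4,\tau_0+1,1/\gamma)$, and finally a small $c_1\le1/36$. The constants $C$ below do not depend on these choices.

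The assumptions give
\[
p\le n\le H(s_0)\le3s_0\log p,\qquad \mu\le\exp(3c_1\log p)\le p^{1/12}.
\]
In particular, $p$ is large when $\mu_0$ is. Let $k\le p$ be the largest integer with $\binom k2\le s_0$. Then $\binom k2\ge s_0/3$ and $k^2\le4n$. For large $p$ we have $k\ge p^{1/3}$, so $\mu\le k^{1/4}$.

\emph{Step 1: the true matrix.} Let $u$ be the unit vector whose first $k$ coordinates equal $k^{-1/2}$. Draw a graph on these coordinates with independent edges of probability $\gamma$, and let $G$ be its $p\times p$ adjacency matrix. By Markov's inequality and (F3), some realization has $s_1\le2\gamma s_0$ edges and satisfies $\|G-\gamma kuu^T\|\le2C_*\sqrt k$. Fix it, and define
\[
a=\frac\mu{\gamma k},\qquad \sg_1=I_p+aG,\qquad \sg_0=\sg_1-\mu uu^T .
\]
For large $\mu_0$,
\[
\|\sg_0-I_p\|\le\frac{2C_*\mu}{\gamma\sqrt k}\le\frac{2C_*}{\gamma\mu}\le1-\tau_0^{-1},
\]
so $\sg_0\in\cU(s_0,\tau_0)$. Every off-diagonal entry in the leading $k\times k$ block of $\sg_0$ equals $-\mu/k$ or $(1-\gamma)a$. It therefore has modulus at least $\mu/k$.

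\emph{Step 2: prior mass near $\sg_0$.} Let $F=\{\sg\in\cU(\tau):\|\sg-\sg_0\|_F\le\mu/4\}$. For $\sg\in F$, at most $k^2/8\le\frac12\binom k2$ pairs differ from those of $\sg_0$ by more than $\mu/(2k)$. The other pairs in the block have modulus at least $\mu/(2k)\ge n^{-1/2}$. Hence $Q_\emptyset>s_0/7$ on $F$.

Apply the second form of Lemma \ref{lem:up} with $\sg^*=\diag(\sg_0)$ and $V=n\mu^2$. Using Lemma \ref{lem:Q}, \eqref{Hprop} and $p\log(n/p)\le n$, we get
\begin{equation}\label{num}
\pi^u(F)\le n^{-p/2}\Big(\frac{Cn\mu^2}p\Big)^pe^{Cp-H(s_0)/56}
\le n^{-p/2}\exp\{Cn\log\mu-H(s_0)/56\}.
\end{equation}

\emph{Step 3: the marginal likelihood.} Let $B=B(\sg_1)$ be the set in Lemma \ref{lem:low}. Since $p+s_1\le n$, every $\sg\in B$ satisfies $\|\sg-\sg_1\|\le(2\tau_0)^{-1}$ and $\|\sg-\sg_1\|_F^2\le2$. The eigenvalues of $\sg_1$ lie in $[\tau_0^{-1},\tau_0+\mu]$. So $\lambda_{\min}(\sg)\ge(2\tau_0)^{-1}$ on $B$, and $B\subset\cU(2\mu)\subset\cU(\tau)$.

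Since $\tr(\sg^{-1}\sg_0)\le\tr(\sg^{-1}\sg_1)$, \eqref{KL} gives, for $\sg\in B$,
\[
K(\sg_0,\sg)\le K(\sg_1,\sg)+\tfrac12\log\det(\sg_0^{-1}\sg_1)\le C+\tfrac12\log(1+\tau_0\mu).
\]
The matrix $\sg_0^{-1}-\sg_1^{-1}$ has rank one and norm at most $\tau_0$. Thus $\|\sg^{-1}-\sg_0^{-1}\|_F\le C$ on $B$, and Lemma \ref{lem:Z} applies with $x=Cn\log\mu$.

Next, $1+na^2\le3n\mu^2/(\gamma^2s_0)$ and $s_0\log(n/s_0)\le n$, so
\[
W(\sg_1)\ge n^{-p/2}(1+na^2)^{-s_0}\ge n^{-p/2}e^{-6n\log\mu}.
\]
By \eqref{Hprop}, $H(s_1)\le2\gamma\log\{e/(2\gamma)\}H(s_0)$. Choose $\gamma$ so small that $CH(s_1)\le H(s_0)/112$, where $C$ is the constant in Lemma \ref{lem:low}. Lemmas \ref{lem:low} and \ref{lem:Z} now show that, with probability at least $1-2e^{-cn}$,
\begin{equation}\label{den}
Z\ge n^{-p/2}\exp\{-Cn\log\mu-H(s_0)/112\}.
\end{equation}

Insert \eqref{num} and \eqref{den} into \eqref{basic} with $\phi=0$. This gives
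\[
\bbE_0\,\pi(F\mid\bfX)\le2e^{-cn}+\exp\{Cn\log\mu-H(s_0)/112\}.
\]
Since $n\log\mu\le c_1H(s_0)$ and $H(s_0)\ge n$, the last term is at most $e^{-n/224}$ for small $c_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
By (F3), there is a symmetric matrix $A$ with zero diagonal, off-diagonal entries $\pm1$ and $\|A\|\le C_*\sqrt p$. Let $\sg_0=I_p+aA$ with $a^2=\gamma\log p/n$. For a small constant $\gamma\in(0,1)$, we have $\sg_0\in\cU(\tau_0)$. Take $p$ so large that $\gamma\log p\ge4$.

Let $F=\{\sg\in\cU(\tau):\|\sg-\sg_0\|_F^2\le Na^2/4\}$. On $F$, at least $N/2$ pairs have modulus at least $a/2\ge n^{-1/2}$, so $Q_\emptyset>N/3$. Under (G1), $H(N/3)\ge(N\log p)/3$. Lemma \ref{lem:Q} and the second form of Lemma \ref{lem:up}, with $\sg^*=I_p$ and $V=N\log p$, give
\[
\pi^u(F)\le n^{-p/2}\exp\{Cp\log p-(N\log p)/24\}.
\]
Now apply Lemma \ref{lem:ZW} with $\sg^*=I_p$, for which $R=p+2\gamma N\log p\ge N$. It shows that $Z\ge n^{-p/2}e^{-CR}$ with probability at least $1-2e^{-cN}$. By \eqref{basic} with $\phi=0$,
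\[
\bbE_0\,\pi(F\mid\bfX)\le2e^{-cN}+\exp\{Cp\log p+C\gamma N\log p-(N\log p)/24\}.
\]
Choose $\gamma$ small and then $p$ large.
\end{proof}

\end{document}
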